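# Semi-fractality without a localized phase on a chiral Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle on an infinite Cayley tree with branching number $k\ge2$ and independent hopping amplitudes of density $\propto|t|^{-a}e^{-t^2}$. Vanoni, Kravtsov, Lunkin and Altshuler derived two power-law tails of the band-center local density of states (LDoS), assuming a nondegenerate stationary distribution, and inferred a transition to a localized phase. We prove that this distribution exists and is unique for every $a<1$, and we determine the LDoS tails, with their amplitudes, both at and away from the band center. At every extended energy $E\neq0$ the tails are again power laws, but the upper exponent jumps from $(k+1)(1-a)/2$ to $1+k(1-a)$. For small $E$ the band-center tail ends at a sharp edge, described by an explicit scaling function. A third exponent appears with on-site disorder. The point $a_c=(k-1)/(k+1)$ marks a divergence of the mean density of states. On both sides of it the typical LDoS is positive, and the spectrum around $E=0$ is purely absolutely continuous.

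## I. Introduction

A site joined to its surroundings only by weak links holds a narrow resonance. Such resonances can give the LDoS $\rho$ a power-law tail even where the spectrum is continuous. Low moments then behave as in a metal, while high moments are anomalous. Vanoni, Kravtsov, Lunkin and Altshuler [1] call the corresponding eigenstates semi-fractal.

Ref. [1] studies this effect on a Cayley tree with hopping density $p(t)\propto|t|^{-a}e^{-t^2}$. With $\theta=(1-a)/2$, the cavity equation [2] gives there the band-center tails $P(\rho)\propto\rho^{k\theta-1}$ and $P(\rho)\propto\rho^{-1-(k+1)\theta}$. The point $(k+1)\theta=1$ is identified with a transition to a localized phase. Three questions remain open.

1. The derivation assumes a nondegenerate stationary distribution at vanishing broadening. This is exactly what should fail in a localized phase. Moreover, for $k=2$ the predicted threshold $1/3$ differs from the numerical estimate $0.25$.
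2. The derivation needs a purely imaginary Green's function. It gives no exponents at $E\ne0$ or with on-site disorder.
3. The spectral type of the infinite tree is not determined.

Related tails were found on weighted Erdős–Rényi graphs by Cugliandolo *et al.* [3], who attributed them to weakly attached clusters. For those graphs Baron and Rogers [4] obtained $P(\rho)\propto\rho^{-3}$ by an approximate cavity analysis, when the squared weights have a finite nonzero density at zero. Proofs of extended states on trees cover weak on-site disorder [5–7], weakly random hopping [8], and further regimes of the Anderson model [9,10]. Extended states at or near zero energy are also known for sparse graphs [11] and heavy-tailed matrices [12]. These results do not cover the present model at arbitrary $a$.

We answer the three questions for all $k\ge2$ and $a<1$, with no small parameter in the hopping distribution. The exponents are as follows.

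| Regime | $\mathbb P(\rho>u)$, $u\to\infty$ | $\mathbb P(\rho<y)$, $y\to0$ | Origin of large $\rho$ |
|---|---|---|---|
| $E=0$ | $u^{-(k+1)\theta}$ | $y^{k\theta}$ | weakly attached site |
| $E\ne0$ | $u^{-1-2k\theta}$ | $y^{(k+1)\theta}$ | weakly attached resonant dimer |
| on-site disorder | $u^{-1-(k+1)\theta}$ | not computed | weakly attached resonant site |

The first row is the prediction of Ref. [1], which we prove without its assumption. The other two rows hold wherever the LDoS is nonzero, and we prove that this includes a neighborhood of the chiral band center.

Section II introduces the model. Section III states the results and their consequences. Section IV constructs the stationary distribution, and Sec. V derives the tails. We conclude in Sec. VI.

## II. Model and formalism

On the infinite tree of coordination $k+1$, let

$$H=\sum_{\langle ij\rangle}t_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big)+\sum_i\epsilon_i|i\rangle\langle i|,\qquad p(t)=\frac{|t|^{-a}e^{-t^2}}{\Gamma(\theta)}. \tag{1}$$

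The $\epsilon_i$ are uniform on $[-W/2,W/2]$, and all variables are independent. The chiral model has $W=0$. For large $L$, links with $|t|>L$ form only finite clusters. Hence $H$ is a direct sum of finite matrices plus a bounded operator, and it is essentially self-adjoint.

The variable $\tau=t^2$ has density $\tau^{\theta-1}e^{-\tau}/\Gamma(\theta)$. Its positive moments are finite, and the density of $\ln\tau$ is bounded by a constant $M$. For fixed $A,g\in\mathbb C$ we therefore have

$$\mathbb P(\tau<y)\le\frac{y^\theta}{\Gamma(1+\theta)},\qquad \mathbb P\big(|A+\tau g|\le\delta,\ \tau|g|\ge r\big)\le\frac{2M\delta}{r}. \tag{2}$$

Write the retarded cavity Green's function at $E+i\eta$ as $-ig$, and put $X=\pi\rho$. The cavity equations read

$$g\overset d=\frac1{S_k},\qquad X\overset d=\operatorname{Re}\frac1{S_{k+1}},\qquad S_m=s+\sum_{j=1}^m w_j. \tag{3}$$

Here $s=\eta-i(E-\epsilon)$, and the branches $w_j=\tau_jg_j$ are independent. Note that $|s|\le\sigma\equiv\eta+|E|+W/2$.

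A *solution* is a law of $g$ on $\mathbb C_+=\{\operatorname{Re}g>0\}$ that satisfies Eq. (3). For $\eta>0$ we always take the solution given by the resolvent. A *limit law* is a subsequential weak limit of these as $\eta\to0$, on the compact set $\{\operatorname{Re}g\ge0\}\cup\{\infty\}$.

We use the notation

$$R_m=\operatorname{Re}S_m,\qquad Y=\operatorname{Re}g,\qquad \chi=Y/|g|,\qquad R^{(j)}=\operatorname{Re}(1/g_j).$$

For $g=1/S_k$ we have $Y=R_k/|S_k|^2$ and $\chi=R_k/|S_k|$. Each $R^{(j)}$ is distributed as $R_k$. Brackets denote disorder averages, $\langle f;A\rangle$ is the average of $f\mathbf 1_A$, and $C$ denotes constants that may change between lines.

A bulk site sends the field $\hat g_j=1/(S_{k+1}-w_j)$ back along link $j$. The variables $\tau_j,g_j,\hat g_j$ are independent, and the last two have the same law. Averages are therefore invariant under *link reversal*, $g_j\leftrightarrow\hat g_j$. This operation leaves unchanged the quantity

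$$n_j=\frac{w_j}{S_{k+1}}=\frac{\tau_jg_j\hat g_j}{1+\tau_jg_j\hat g_j}. \tag{4}$$

For $s=\eta$, Eq. (3) is the monomer–dimer recursion [13], and $n_j$ is the occupation probability of the link.

## III. Distribution of the LDoS and eigenfunction statistics

Throughout, $k\ge2$ and $a<1$ are arbitrary. We set

$$\beta_0=(k+1)\theta,\qquad \beta_1=1+2k\theta,\qquad c=\langle Y^{-\theta}\rangle .$$

The constant $c$ is finite for every solution, by Lemma 1 below.

### A. The band center and its vicinity

**Theorem 1.**

(a) At $\sigma=0$ there is exactly one solution. It is the law of a positive variable $x$. The cavity field converges in probability to $x$ as $\sigma\to0$ with $\eta>0$.

(b) There is $E_0>0$ such that $\mathbb P(X<y)\le Cy^{k\theta}$, uniformly for $\eta>0$ and $\sigma<E_0$. Every limit law at $|E|+W/2<E_0$ is a solution.

**Theorem 2.** Let $W=0$ and $c_0=\langle x^{-\theta}\rangle$.

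(a) At $E=\eta=0$ the probability density of $X$ satisfies

$$P(X)\sim\begin{cases}\dfrac{(k+1)\Gamma(\beta_0)\,c_0^{k}}{\Gamma(\theta)\Gamma(k\theta)}\,X^{k\theta-1},&X\to0,\\[3mm] \dfrac{c_0^{k+1}}{\Gamma(\beta_0)}\,X^{-1-\beta_0},&X\to\infty.\end{cases} \tag{5}$$

(b) At $E=0$ and $\eta\to0$, the moment $\langle X^q\rangle$ has a finite limit for $0<q<\beta_0$. For $q>\beta_0$ it is asymptotic to $c_0^{k+1}\eta^{\beta_0-q}\,\Gamma(q-\beta_0)/\Gamma(q)$.

(c) Let $\bar\rho(E)$ be any limit point of $\langle\rho\rangle$ as $\eta\to0$. As $E\to0$, it has a finite positive limit if $\beta_0>1$. Otherwise

$$\bar\rho(E)\sim c_0^{k+1}\times\begin{cases}\pi^{-1}\ln(1/|E|),&\beta_0=1,\\[1mm] \dfrac{|E|^{\beta_0-1}}{2\,\Gamma(\beta_0)\cos(\pi\beta_0/2)},&\beta_0<1.\end{cases} \tag{6}$$

(d) Take limit laws at energies $E\to0$, and let $u\to\infty$ with $u|E|\to v$. Then

$$u^{\beta_0}\,\mathbb P(X>u)\to\frac{c_0^{k+1}}{\Gamma(1+\beta_0)}\big(r_+^{\beta_0}-r_-^{\beta_0}\big),\qquad r_\pm=\frac{1\pm\sqrt{1-4v^2}}2, \tag{7}$$

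for $v<1/2$. The limit is zero for $v\ge1/2$.

Thus the mean density of states diverges exactly for $a\ge a_c=(k-1)/(k+1)$, which is $1/3$ for $k=2$. The band-center tail ends at the sharp edge $\rho=1/(2\pi|E|)$.

### B. Finite energy and on-site disorder

Define

$$J(q)=\frac2{\Gamma(q)}\int_0^1\xi^{q-1}\sqrt{\xi(1-\xi)}\,d\xi=\frac{\sqrt\pi\,\Gamma(q+\frac12)}{\Gamma(q)\Gamma(q+2)}.$$

**Theorem 3.**

(a) Let $W=0$ and $E\neq0$. Every solution at $\eta=0$ satisfies

$$\mathbb P(X>u)\sim(k+1)\,p(E)\,c^{2k}J(2k\theta)\,u^{-\beta_1},\qquad u\to\infty, \tag{8}$$

$$\mathbb P(X<y)\sim\frac{c^{k+1}}{\Gamma(1+\beta_0)}\,(E^2y)^{\beta_0},\qquad y\to0. \tag{9}$$

(b) Let $W>0$ and $|E|<W/2$. Every solution at $\eta=0$ satisfies

$$\mathbb P(X>u)\sim W^{-1}c^{k+1}J(\beta_0)\,u^{-1-\beta_0},\qquad u\to\infty. \tag{10}$$

(c) Let $W=0$. Almost surely the spectrum in $(-E_0,E_0)$ is purely absolutely continuous, with $\rho>0$ at almost every energy. For $0<|E|<E_0$ and $\eta\to0$, the moment $\langle\rho^q\rangle$ is of order $1$ for $0<q<\beta_1$, and of order $\eta^{\beta_1-q}$ for $q>\beta_1$.

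Parts (a) and (b) are not restricted to small $E$ or $W$. By Lemma 2, a limit law at $(E,W)\ne(0,0)$ is either a solution or has $\rho=0$ almost surely. Theorem 1 excludes the second possibility near the chiral band center.

### C. Consequences

Ref. [1] converts LDoS moments into fractal dimensions by setting $\eta$ equal to the level spacing of a finite graph. That conversion is heuristic, and our proofs do not use it. Applied to Theorem 3(c), it gives

$$D_q=\min\Big\{1,\ \frac{k(1-a)}{q-1}\Big\},\qquad q>1,\quad 0<|E|<E_0,$$

and $D_1=1$. This spectrum is semi-fractal for every $a<1$, including $a>a_c$.

The Mirlin–Fyodorov relation [14] states that $\tilde P(1/\tilde\rho)=\tilde\rho^{\gamma}\tilde P(\tilde\rho)$ for a rescaled LDoS $\tilde\rho$. It implies $\mathbb P(\tilde\rho<1/u)=\langle\tilde\rho^{\gamma-2};\tilde\rho>u\rangle$. By Eqs. (8) and (9), it can hold at $E\neq0$ only with

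$$\gamma=3+(k-1)\theta .$$

The Dyson value $\gamma=3$, suggested in Ref. [1] by a finite-range comparison, is therefore not restored by moving away from the band center.

## IV. Analytical derivation of the stationary distribution

We first bound the tails of an arbitrary solution. We then show that the fields do not degenerate along the imaginary energy axis, and that the solution at $\sigma=0$ is unique. A connectedness argument extends the convergence to all directions.

### A. Uniform bounds

**Lemma 1.** Let $g$ be a solution, and put $F(y)=\mathbb P(\tau Y<y)$. Suppose that $F(y_0)\le\delta_0\equiv1/(4k+4)$ for some $y_0>0$. Then

$$F(y)\le Cy^\theta,\qquad \mathbb P(R_m<y)\le C^my^{m\theta},\qquad \mathbb P(Y<y)+\mathbb P(X<y)+\mathbb P(\chi<y)\le Cy^{k\theta}. \tag{11}$$

The constant depends only on $k$, $a$, $y_0$ and an upper bound for $\sigma$. For a fixed solution and fixed $r>0$, with $g=1/S_k$, we also have

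$$\mathbb P\big(\chi<y,\ \max_{j\le k}|w_j|>r\big)=o(y^{k\theta}),\qquad y\to0. \tag{12}$$

Every solution satisfies the hypothesis for some $y_0$.

*Proof.* We use $|w_j|^2/\operatorname{Re}w_j=\tau_j/R^{(j)}$. The Cauchy–Schwarz inequality then gives

$$\frac1Y=\frac{|S_k|^2}{R_k}\le\frac{2\sigma^2}{R_k}+2\sum_{j=1}^k\frac{\tau_j}{R^{(j)}}. \tag{13}$$

This exploits two steps of the recursion, as in Ref. [7]. Since $\mathbb P(R_m<y)\le F(y)^m$, a union bound yields

$$\mathbb P(Y<y)\le(k+1)\big\langle F(\Lambda y)^k\big\rangle,\qquad \Lambda=2(k+1)(\sigma^2+\tau). \tag{14}$$

Hence $F(y)\le(k+1)\langle F(\Xi y)^2\rangle$, where $\Xi=\Lambda/\tau'$ and $\tau'$ is an independent copy of $\tau$. For $q=3\theta/4$ we have $\langle\Xi^q\rangle<\infty$.

Suppose that $F(y)\le\delta_n+A_ny^q$ for all $y$. This is true for $n=0$ with $A_0=y_0^{-q}$. Since $F\le1$, it implies $F^2\le2\delta_n^2+2A_ny^q$. We may therefore take

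$$\delta_{n+1}=2(k+1)\delta_n^2,\qquad A_{n+1}=2(k+1)\langle\Xi^q\rangle A_n .$$

Thus $\delta_n\le2^{-2^n}$, while $A_n$ grows only geometrically. Choose the least $n$ with $2^{-2^n}\le y^q$. For small $y$ this gives $F(y)\le Cy^q\ln^C(1/y)$, so $F(y)\le Cy^{2\theta/3}$ for all $y$.

Equation (14) now gives $\mathbb P(Y<y)\le Cy^{2k\theta/3}$. Since $2k/3>1$, the moment $\langle Y^{-\theta}\rangle$ is bounded. Then Eq. (2) gives $F(y)\le Cy^\theta$, and the bounds on $R_m$ and $Y$ follow. The bound on $X$ follows from Eq. (13) with $k+1$ branches.

It remains to treat $\chi$. If $\chi<y$ and all $|w_j|\le r$, then $R_k<(\sigma+kr)y$, which has probability $O(y^{k\theta})$.

Otherwise let $|w_1|>r$ be the largest modulus, and put $K=k+\sigma/r$. Then $R_k<Ky|w_1|$. This forces $\chi_1<Ky$. Since $|g_1|=\chi_1/R^{(1)}$, it also forces

$$\sum_{j\ge2}\operatorname{Re}w_j<K^2y^2\tau_1/R^{(1)} .$$

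The probability in Eq. (12) is therefore at most

$$C\,y^{2(k-1)\theta}\,\big\langle R_k^{-(k-1)\theta};\ \chi<Ky\big\rangle .$$

The unrestricted moment is bounded, by the estimate on $R_k$, and $2(k-1)\ge k$. This completes Eq. (11). Dominated convergence gives Eq. (12). ∎

### B. Limit laws

For a limit law, put $\alpha=\mathbb P(g=0)$, $\omega=\mathbb P(g=\infty)$ and $b=\mathbb P(g\notin\mathbb C_+)$. The parameters $E$ and $W$ may converge along with $\eta$.

**Lemma 2.** If the limiting parameters have $(E,W)\ne(0,0)$, then $b\in\{0,1\}$. If $\sigma\to0$, then

$$\omega=\alpha^k,\qquad 1-\alpha=(1-\omega)^k, \tag{15}$$

and either $b=0$ or $b\ge1/k$. A limit law with $b=0$ is a solution.

*Proof.* By Eq. (2),

$$\mathbb P\big(|S_k|\le L,\ \max_j|w_j|\ge L^2\big)\le2kM/L .$$

Divergent branches therefore cannot cancel. The limit law satisfies Eq. (3), with $S_k=\infty$ whenever some $g_j=\infty$. In particular $1-\alpha=(1-\omega)^k$.

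Because $\tau$ has a density, $S_k=0$ occurs, up to a null event, only when $s=0$ and all $g_j=0$. Thus $\omega=0$ if $(E,W)\ne(0,0)$, and $\omega=\alpha^k$ if $\sigma\to0$.

When $\omega=0$, the field $g$ lies outside $\mathbb C_+$ exactly when all the $g_j$ do. Then $b=b^k$, so $b\in\{0,1\}$.

Finally, suppose that $\sigma\to0$ and $b<1/k$. Then $\alpha<1/k$ and $\alpha\le k\omega=k\alpha^k$. Hence $\alpha=\omega=0$, and so $b=0$. ∎

**Lemma 3.** Every limit law along $E=W=0$, $\eta\to0$ is a solution supported on $(0,\infty)$.

*Proof.* All fields are positive, and $\sum_jn_j\le1$. We compare the occupation of links seen from their two ends. Such counting is familiar from the theory of maximum matchings [15]. Link reversal gives, for any $L$,

$$\Big\langle\sum_jn_j\mathbf 1[g_j>L,\ \hat g_j<1/L]\Big\rangle=\Big\langle\sum_jn_j\mathbf 1[\hat g_j>L,\ g_j<1/L]\Big\rangle .$$

Realize the convergence of the incoming fields almost surely, and let $L\to\infty$ after $\eta\to0$.

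If at least two incoming fields diverge, all the $\hat g_j$ tend to zero and the sum on the left tends to $1$. The sum on the right is at most $1$, and it can survive only if all $k+1$ incoming fields tend to zero. Hence

$$1-(1-\omega)^{k+1}-(k+1)\omega(1-\omega)^k\le\alpha^{k+1}.$$

By Eq. (15), this reads $\alpha[1+(k-1)\omega]\le k\omega$.

Suppose that $0<\omega<1$, and put $z=1-\omega$. Then $\alpha=\omega(1+z+\dots+z^{k-1})$, so

$$\frac\alpha\omega\,[1+(k-1)\omega]=k+z+\dots+z^{k-1}-(k-1)z^k>k .$$

This is a contradiction. The value $\omega=1$ would imply $\alpha=1$, which is also impossible. Thus $\alpha=\omega=0$. ∎

### C. Uniqueness at the band center

**Lemma 4.** Every solution at $\sigma=0$ is supported on $(0,\infty)$. If a pair $(x,x')$ of solutions satisfies the recursion jointly, with the same hoppings, then $x=x'$ almost surely. There is at most one solution.

*Proof.* Put $S=S_{k+1}$ and $T=S-w_1=1/\hat g_1$. Link reversal exchanges the two quantities

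$$\frac{|w_1|\operatorname{Re}T}{|S|^2}=\frac{\tau_1|g_1|\operatorname{Re}\hat g_1}{|1+\tau_1g_1\hat g_1|^2},\qquad \frac{|T|\operatorname{Re}w_1}{|S|^2}=\frac{\tau_1|\hat g_1|\operatorname{Re}g_1}{|1+\tau_1g_1\hat g_1|^2}.$$

Their common mean is finite. Indeed, with $\phi=\arg g_1$, the average of the first over $\tau_1$ is at most

$$M\int_0^\infty\frac{\operatorname{Re}T\,dr}{|T+re^{i\phi}|^2}\le4M .$$

Here we used $|T+re^{i\phi}|\ge\max(\operatorname{Re}T,|r-r_*|)$ for a suitable real $r_*$.

Expand $\operatorname{Re}T=\sum_{j\ge2}\operatorname{Re}w_j$ in the first quantity, and exchange the labels $1$ and $j$ in each term. Equality of the two means becomes

$$\Big\langle\frac{\operatorname{Re}w_1}{|S|^2}\Big(\sum_{j\ge2}|w_j|-\Big|\sum_{j\ge2}w_j\Big|\Big)\Big\rangle=0 .$$

Thus $g_2$ and $g_3$ have the same phase almost surely. They are independent, so the phase is constant. The recursion reverses its sign, so it is zero. Combining a convexity inequality with independence in this way follows an idea of Ref. [6].

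For uniqueness we use the concavity of the Bethe entropy, due to Vontobel [16]. Shkrob [17] used coupling and link reversal to prove uniqueness for the analogous equation on a Poisson-weighted tree.

Let $\Delta_j=\ln(x_j'/x_j)$ and $\hat\Delta_j=\ln(\hat x_j'/\hat x_j)$. These variables are integrable by Lemma 1. With $v_j=n_j'-n_j$, link reversal gives

$$\big\langle v_j(\Delta_j-\hat\Delta_j)\big\rangle=0 .$$

We have $x_j/\hat x_j=S^2n_j(1-n_j)/\tau_j$ and $\sum_jv_j=0$. Summing over $j$ therefore gives $\langle Q\rangle=0$, where

$$Q=\sum_jv_j\ln\frac{n_j'(1-n_j')}{n_j(1-n_j)}=\int_0^1d\lambda\sum_j\frac{1-2p_j}{p_j(1-p_j)}\,v_j^2,\qquad p=n+\lambda v .$$

The $k+1\ge3$ numbers $p_j$ are positive and sum to one. We claim that the integrand is positive whenever $v\ne0$.

If all $p_j\le1/2$, at most one of them equals $1/2$. The claim follows, since $v$ has at least two nonzero entries.

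If $p_1>1/2$, put $h=1-p_1$. Then $p_j<h$ for $j\ge2$, and Cauchy–Schwarz gives

$$\sum_{j\ge2}\frac{1-2p_j}{1-p_j}\frac{v_j^2}{p_j}>\frac{1-2h}{1-h}\sum_{j\ge2}\frac{v_j^2}{p_j}\ge\frac{1-2h}{h(1-h)}\,v_1^2 .$$

The right-hand side is minus the $j=1$ term, which proves the claim.

Hence $n=n'$ almost surely, and so $\Delta_1=\Delta_2$. By independence, $\Delta$ is constant. The recursion reverses its sign, so $\Delta=0$.

Given any two solutions, the joint recursion maps the compact convex set of their couplings continuously into itself. It has a fixed point by the Schauder–Tychonoff theorem. The two solutions therefore coincide. ∎

### D. Stability: proof of Theorem 1

Lemmas 3 and 4 give a unique solution $\mu_0$ at $\sigma=0$.

For $\eta>0$, the law of $g$ depends continuously on $(E,\eta,W)$. The closure of the set of laws with $\sigma<r$ is therefore compact and connected. So is the intersection $\mathcal K$ of these sets over $r>0$. This intersection consists of all limit laws as $\sigma\to0$.

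By Lemmas 2 and 4,

$$\mathcal K\subset\{\mu_0\}\cup\{b\ge1/k\}.$$

The two sets on the right are disjoint. Both are closed, since $b$ is the mass of a closed set. Lemma 3 gives $\mu_0\in\mathcal K$, so connectedness implies $\mathcal K=\{\mu_0\}$.

Now take two parameter sequences with $\sigma\to0$, on the same realization of the disorder. Every joint limit law solves the joint recursion, and it lies on the diagonal by Lemma 4. The fields are therefore Cauchy in probability. This proves (a).

Choose $y_0$ with $\mathbb P(\tau x\le y_0)<\delta_0$. By (a), the hypothesis of Lemma 1 holds with this $y_0$ for all $\sigma$ below some $E_0>0$. Equation (11) then holds uniformly. Together with $|g|\le1/R_k$, it makes the laws tight in $\mathbb C_+$. This proves (b). ∎

Since $k>1$, Eq. (11) also shows that $Y^{-\theta}$ is uniformly integrable for $\sigma<E_0$.

## V. Analytical derivation of the LDoS tails

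Fix a solution at $\eta=0$. The density of $\operatorname{Re}w=\tau Y$ at $\xi$ is $\xi^{\theta-1}\langle Y^{-\theta}e^{-\xi/Y}\rangle/\Gamma(\theta)$. By convolution, the density $f_m$ of $R_m$ obeys

$$f_m(\xi)\le\frac{c^m\xi^{m\theta-1}}{\Gamma(m\theta)},\qquad\text{with asymptotic equality as }\xi\to0. \tag{16}$$

For fixed $r>0$, Eq. (2) gives

$$\mathbb P(\operatorname{Re}w<y,\ |w|>r)\le Cy^\theta\langle Y^{-\theta};\chi<y/r\rangle=o(y^\theta).$$

Consequently,

$$\mathbb P\big(R_m<y,\ \max_{j\le m}|w_j|>r\big)=o(y^{m\theta}). \tag{17}$$

Thus a small value of $R_m$ is produced, to leading order, by $m$ small branches.

### A. Band center: proof of Theorem 2

*Tails.* We follow Ref. [1], whose assumption is now justified. Since $X=1/R_{k+1}$, Eq. (16) gives the second line of Eq. (5).

Equation (16) also bounds the density of $x$ by $c_0^kx^{-1-k\theta}/\Gamma(k\theta)$, with asymptotic equality at infinity. By dominated convergence, and using $\langle\tau^{k\theta}\rangle=\Gamma(\beta_0)/\Gamma(\theta)$,

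$$f_1(\xi)\sim\frac{\Gamma(\beta_0)\,c_0^k}{\Gamma(\theta)\Gamma(k\theta)}\,\xi^{-1-k\theta},\qquad\xi\to\infty .$$

Separating the largest term of the sum gives

$$f_m(\xi)=m\big\langle f_1(\xi-T);\ \xi-T>\max_{j\ge2}w_j\big\rangle,\qquad T=\sum_{j=2}^mw_j .$$

On this event $\xi-T\ge\xi/m$. Dominated convergence therefore gives $f_m\sim mf_1$ at infinity. Inverting $R_{k+1}$ yields the first line of Eq. (5).

*Moments and mean density of states.* Put $\psi(\lambda)=\langle e^{-\lambda w}\rangle=\langle(1+\lambda g)^{-\theta}\rangle$. For $\eta>0$ and $q>0$,

$$\langle S_{k+1}^{-q}\rangle=\frac1{\Gamma(q)}\int_0^\infty\lambda^{q-1}e^{-\lambda s}\,\psi(\lambda)^{k+1}\,d\lambda. \tag{18}$$

Since $|1+\lambda g|\ge\max(1,\lambda|g|)$, we have, uniformly for $\sigma<E_0$,

$$|\psi|\le\min(1,C\lambda^{-\theta}),\qquad|\psi'|\le C\lambda^{-1-\theta}.$$

Theorem 1 and uniform integrability give $\lambda^\theta\psi(\lambda)\to c_0$ as $\lambda\to\infty$ and $s\to0$ jointly.

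Take $s=\eta$. Part (b) follows from Eq. (18) by dominated convergence, after rescaling $\lambda$ by $1/\eta$ when $q>\beta_0$.

For (c), take $q=1$ and complex $s$. If $\beta_0>1$, dominated convergence applies directly. In general, an integration by parts bounds the contribution of $\lambda>L/|s|$ by $C|s|^{\beta_0-1}L^{-\beta_0}$.

For $\beta_0=1$, take $L=1$. The remaining integral is asymptotic to $c_0^{k+1}\ln(1/|s|)$. For $\beta_0<1$, rescale $\lambda$ by $1/|s|$, let $s\to0$, and then let $L\to\infty$. This gives

$$\langle S_{k+1}^{-1}\rangle\sim c_0^{k+1}\,\Gamma(1-\beta_0)\,s^{\beta_0-1},$$

uniformly in $\arg s$. Taking the real part as $s$ approaches $-iE$ gives Eq. (6).

*Crossover.* Substitute $\tau_j=\lambda_j/(uY_j)$ in the average over the $k+1$ hoppings:

$$u^{\beta_0}\mathbb P(X>u)=\Big\langle\int\prod_j\frac{\lambda_j^{\theta-1}e^{-\lambda_j/(uY_j)}\,d\lambda_j}{\Gamma(\theta)\,Y_j^{\theta}}\ \mathbf 1\Big[\operatorname{Re}\frac1{-iuE+\sum_j\lambda_jg_j/Y_j}>1\Big]\Big\rangle .$$

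The indicator restricts the integral to $\sum_j\lambda_j<1$. By Theorem 1, the fields converge in law to $x$, so $g_j/Y_j\to1$. The weights $Y_j^{-\theta}$ are uniformly integrable. The limit is therefore

$$\frac{c_0^{k+1}}{\Gamma(\beta_0)}\int_0^\infty r^{\beta_0-1}\,\mathbf 1[r>r^2+v^2]\,dr ,$$

which is Eq. (7). ∎

### B. Finite energy: proof of Theorem 3(a,c)

Let $W=0$ and $E\neq0$. A small denominator now requires a branch that cancels the detuning.

**Lemma 5.** Under the hypothesis of Lemma 1, for $m\in\{k,k+1\}$ and $\delta\le|E|/2$,

$$\mathbb P(R_m<y,\ |S_m|<\delta)\le C\,\delta\,y^{(m+k-1)\theta}. \tag{19}$$

The constant is uniform when that of Lemma 1 is uniform and $E$ stays away from zero.

*Proof.* Some branch, say the first, has $|w_1|\ge r_0\equiv|E|/(2m)$. The event then requires both

$$\chi_1<y/r_0\qquad\text{and}\qquad\sum_{j\ge2}\operatorname{Re}w_j<y .$$

These two conditions are independent, and neither involves $\tau_1$. Their probabilities are $O(y^{k\theta})$ and $O(y^{(m-1)\theta})$, by Eq. (11). Given all the other variables, Eq. (2) bounds the probability over $\tau_1$ by $2M\delta/r_0$. ∎

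*Upper tail.* Put $y=1/u$, $S=S_{k+1}$ and $R=R_{k+1}$. The event $X>u$ is

$$(\operatorname{Im}S)^2<R(y-R). \tag{20}$$

It implies $R<y$ and $|S|<y$. Fix a small $r<r_0$, and consider the proof of Lemma 5 with $m=k+1$ and $\delta=y$.

If another branch at the site has modulus above $r$, Eq. (17) replaces one factor $O(y^{k\theta})$ by $o(y^{k\theta})$. If a branch feeding $g_1$ has modulus above $r$, Eq. (12) does the same for the other factor. Both cases contribute only $o(y^{\beta_1})$.

There remain $k+1$ disjoint and equally likely cases, one for each choice of the large branch. In each of them

$$S=-iE+\Sigma+\frac{\tau}{-iE+\Sigma'} .$$

Here $\Sigma$ and $\Sigma'$ are independent sums of $k$ branches, each branch of modulus at most $r$. This is the denominator of a dimer attached by $2k$ small branches.

Condition on $\Sigma$ and $\Sigma'$, and put $\xi=\operatorname{Re}(\Sigma+\Sigma')$. Then $\operatorname{Im}S$ is affine in $\tau$. Its slope is $[1+O(r)]/E$, and its zero is at $\tau=E^2[1+O(r)]$. When $|\operatorname{Im}S|<y<r$, we also have $R=[1+O(r)]\,\xi$.

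The density of $\tau$ at $E^2$ is $p(E)/|E|$. The conditional probability of Eq. (20) therefore lies between the two values

$$2p(E)\,(1\mp Cr)\sqrt{\xi\,[\,y-(1\pm Cr)\xi\,]_+}\ .$$

Average over $\xi$ using Eqs. (16) and (17) with $m=2k$. Letting $y\to0$ and then $r\to0$ gives Eq. (8).

*Lower tail.* The event $X<y$ is $R<y|S|^2$. If all $|w_j|\le r$, then $|S|=|E|+O(r)$. By Eqs. (16) and (17), this case contributes the right-hand side of Eq. (9), up to a factor $1+O(r)$.

Otherwise let $|w_1|>r$ be the largest modulus. Then $R<Ky|w_1|^2$ for a constant $K$ depending on $r$. This requires

$$R^{(1)}<Ky\tau_1,\qquad \sum_{j\ge2}\operatorname{Re}w_j<Ky\,\tau_1^2|g_1|^2 .$$

If $|g_1|\le y^{-1/8}$, Eq. (11) bounds the probability by $Cy^{7k\theta/4}$. If $|g_1|>y^{-1/8}$, apply Lemma 5 with $m=k$ to the denominator of $g_1$. This gives $Cy^{1/8+(2k-1)\theta}$.

For $k\ge2$, both bounds are $o(y^{\beta_0})$. Letting $r\to0$ proves Eq. (9).

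*Moments.* Let $E$ range over a compact interval $I\subset(-E_0,E_0)\setminus\{0\}$. Lemma 5 gives $\mathbb P(X>u)\le Cu^{-\beta_1}$, uniformly for small $\eta$. Together with $X\le1/\eta$, this proves the upper bounds on the moments.

For $q<\beta_1$, the lower bound follows from Theorem 1(b). For $q>\beta_1$, require one link to have $\big||t|-|E|\big|\le\eta$, and require its $2k$ adjacent branches to have $|w|\le\eta$. By tightness of $g$, this event has probability at least $\eta^{\beta_1}/C$. On it $|S|\le C\eta$ and $R\ge\eta$, so $X\ge1/(C\eta)$.

*Spectral type.* Choose $1<q<\beta_1$. By Fubini's theorem and Fatou's lemma, almost surely

$$\liminf_{\eta\to0}\int_I\rho^q\,dE<\infty .$$

The measures $\rho\,dE$ converge weakly to the local spectral measure. Weak compactness in $L^q$ shows that this measure is absolutely continuous in the interior of $I$. This is the criterion used in Ref. [5].

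The atom at zero has mass $\lim_{\eta\to0}\eta X$, evaluated at $E=0$. It vanishes by Theorem 1(a). Countably many intervals and sites then give purely absolutely continuous spectrum on $(-E_0,E_0)$. Theorem 1(b) and Fubini's theorem show that the density is positive almost everywhere. ∎

### C. On-site disorder: proof of Theorem 3(b)

Here $\operatorname{Im}S=\epsilon-E+\sum_j\operatorname{Im}w_j$, while $R$ does not depend on $\epsilon$. Given the branches, the probability of Eq. (20) is at most

$$\frac2W\sqrt{R\,(y-R)_+}\ .$$

Since $|E|<W/2$, equality holds when $y$ and all the $|w_j|$ are sufficiently small. Averaging with Eqs. (16) and (17) for $m=k+1$ gives Eq. (10). ∎

## VI. Discussion and Conclusions

We have proved the band-center tails of Ref. [1] for every $a<1$, and found the different power laws that replace them at finite energy and with on-site disorder. Their origin is the abundance of weak links. The band-center symmetry changes the cost of a narrow resonance. At $E=0$, a weakly attached site is resonant without any tuning, so its exponent $\beta_0$ can fall below one. In the other two regimes an energy must be tuned, which adds one to the exponent.

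This also clarifies what happens at $a_c$. The mean density of states becomes singular, but the typical LDoS $\exp\langle\ln\rho\rangle$ stays bounded away from zero. The infinite tree has no localized states near the band center on either side of $a_c$.

Our results are compatible with localization of the few levels of an $N$-site graph that lie within $N^{-1/\beta_0}$ of zero. These are the levels examined by exact diagonalization in Ref. [1], and they form a vanishing fraction of the spectrum. The collapse of the most probable LDoS reported there also needs no localization. For $k=2$, the density in Eq. (5) diverges at small $\rho$ as soon as $a>0$.

Several questions remain. The width $E_0$ comes from compactness, and we have no estimate for it. We have not proved that the solution is unique at each $E\neq0$, although the tail formulas hold for all solutions. We have not decided whether the inversion relation holds for the full distribution. Finally, a proof of the fractal dimensions in Sec. III C would require control of finite graphs down to the level spacing.
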